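\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov and Pehova proved that, for $r>\ell\ge 2$, a graph with $n$ vertices and minimum degree $\frac{r-\ell}{r-\ell+1}n+\Omega(n)$ has a $K_r$-factor, provided that $r$ divides $n$ and all its $K_\ell$-free vertex sets have size $o(n)$. We give a short proof which needs neither the Regularity Lemma, nor the Hajnal--Szemer\'edi theorem, nor Montgomery's robustly matchable bipartite graphs. The only result it quotes is Hoeffding's inequality. The proof also shows that $K_\ell$-free sets may be as large as a constant fraction of the surplus in the minimum degree. We recover their companion theorem on $H$-factors as well.
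\end{abstract}

\section{Introduction}

An \emph{$H$-tiling} in a graph $G$ is a family of copies of $H$ no two of which share a vertex. It is an \emph{$H$-factor} if it leaves no vertex of $G$ uncovered.

The minimum degree that forces a $K_r$-factor was found by Corr\'adi and Hajnal \cite{CH} for $r=3$ and by Hajnal and Szemer\'edi \cite{HS} in general. When the number of vertices $n$ is a multiple of $r$, it equals $(1-1/r)n$. The obstacle just below this degree is an independent set with more than $n/r$ vertices. Balogh, Molla and Sharifzadeh \cite{BMS} discovered that the threshold for triangles drops from $2n/3$ to $n/2+o(n)$ once independent sets of linear size are forbidden.

Write $\alpha_\ell(G)$ for the maximum size of a vertex set of $G$ containing no $K_\ell$. Nenadov and Pehova \cite{NP} asked which minimum degree forces a $K_r$-factor when $\alpha_\ell(G)=o(n)$, and their main result is the following general bound.

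\begin{theorem}[Nenadov and Pehova \cite{NP}]\label{thm:NP}
For all integers $r>\ell\ge 2$ and every $\eps>0$ there is an $\eps'>0$ with the following property. Every $n$-vertex graph $G$ with $r\mid n$, $\delta(G)\ge \frac{r-\ell}{r-\ell+1}n+\eps n$ and $\alpha_\ell(G)\le\eps' n$ has a $K_r$-factor.
\end{theorem}

The degree in Theorem \ref{thm:NP} is asymptotically optimal for $\ell=r-1$. The optimal degree has since been determined for $\ell=2$ by Knierim and Su \cite{KS}, for $\ell\ge 3r/4$ by Chang, Han, Kim, Wang and Yang \cite{CHKWY}, and for $\ell=r-2$ by Chen, Han and Yang \cite{CHY}. Han, Hu, Wang and Yang \cite{HHWY} treat all $r$ and $\ell$ under a stronger assumption on $\alpha_\ell(G)$. All of these papers use Szemer\'edi's Regularity Lemma together with the absorbing lemma of \cite{NP}, which in turn rests on a random construction of Montgomery \cite{Mon}.

Our purpose is to give an elementary proof of Theorem \ref{thm:NP}. With no extra work it yields a quantitative form.

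\begin{theorem}\label{thm:main}
For all integers $r>\ell\ge 2$ there is a constant $C=C(r)$ such that every $n$-vertex graph $G$ with $r\mid n$ and
\[
  \delta(G)\ge \frac{r-\ell}{r-\ell+1}\,n+C\bigl(\alpha_\ell(G)+\log n\bigr)
\]
has a $K_r$-factor.
\end{theorem}

To deduce Theorem \ref{thm:NP}, choose $\eps'\le\eps/(2C)$ so small that $C\log n\le \eps n/2$ for all $n\ge 1/\eps'$. The latter inequality is automatic, since $1\le\alpha_\ell(G)\le\eps' n$. For large $n$ one may simply take $\eps'=\eps/(2C)$, whereas in \cite{NP} the value of $\eps'$ comes from the Regularity Lemma.

The second result of \cite{NP} concerns an arbitrary graph $H$ and a partite version of the independence number. Our absorbing lemma covers it too.

\begin{definition}
For a graph $H$ with $h$ vertices, let $\alpha^*_H(G)$ be the least integer $a\ge 1$ such that, for any $h$ disjoint sets of at least $a$ vertices each, $G$ has a copy of $H$ that meets each of the sets in one vertex.
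\end{definition}

\begin{theorem}[Nenadov and Pehova \cite{NP}]\label{thm:H}
For every graph $H$ with $h$ vertices and every $\eps>0$ there is an $\eps'>0$ with the following property. Every $n$-vertex graph $G$ with $h\mid n$, $\delta(G)\ge\eps n$ and $\alpha_H^*(G)\le\eps' n$ has an $H$-factor.
\end{theorem}

\subsection{Proof strategy}

As in \cite{NP}, we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We choose a small random set $X$ and enlarge it to a set $A$ which can still be tiled after losing some vertices of $X$. We then tile almost everything outside $A$, and cover the remaining outside vertices with the help of $X$. This outline and the constant-size absorbers we use are from \cite{NP}. The two steps for which \cite{NP} relies on substantial outside results are done differently.

The first is the almost perfect tiling, obtained in \cite{NP} by applying the Hajnal--Szemer\'edi theorem to a reduced graph. Our main contribution is a direct argument (Lemma \ref{lem:cover}). Take a largest $K_r$-tiling, and let $U$ be a large set of uncovered vertices. A clique of size $r-\ell$ that is completely joined to $U$ is as good as a tile, because a copy of $K_\ell$ in $U$ completes it. We dismantle a bounded number of tiles, shrinking $U$ by a constant factor each time, until we hold more such cliques than we have lost tiles. Improving a tiling by moving vertices between cliques is a classical device, see for instance \cite{KK,Tre} and, for triangles in the present setting, \cite{BMS}. Finding $K_\ell$ in a common neighbourhood obtained by pigeonholing is standard in Ramsey--Tur\'an theory, and is used for tilings in \cite{CHKWY}.

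The second is the construction of $A$. Montgomery's idea \cite{Mon} is to provide absorbers only for the edges of a sparse template. In place of his bipartite template we write some vertices in a list and take the sets of almost consecutive entries. Up to a small change of spacing, this is the robustly matchable hypergraph that Delcourt and Postle \cite[Section 2.1]{DP} introduced in their work on designs. We only observe that it suffices here, and we include its short proof in Lemma \ref{lem:absorb}.

\paragraph{Notation.} For $Z\subseteq V(G)$, let $N(Z)$ be the set of common neighbours of $Z$, with $N(\emptyset)=V(G)$. Each vertex counts as one of its own non-neighbours, so $N(Z)$ is disjoint from $Z$. We identify cliques with their vertex sets and allow the empty clique. Logarithms are natural.

\section{The Absorbing Lemma}

Throughout this section $H$ is a graph with $h$ vertices.

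\begin{definition}
An \emph{absorber} for an $h$-set $S\subseteq V(G)$ is a set $A_S\subseteq V(G)\setminus S$ of $h^2$ vertices such that $G[A_S]$ and $G[A_S\cup S]$ both have $H$-factors.
\end{definition}

\begin{lemma}\label{lem:absorb}
Let $m\ge1$ be an integer and let $G$ be a graph with $n\ge hm$ vertices, where $h\mid n$. Suppose that for every $h$-set $S$ and every set $W$ of at most $2h^4m$ vertices, some absorber for $S$ is disjoint from $W$. Then every set $X$ of $m$ vertices lies in a set $A$, with $|A|\le 2h^4m$ and $h\mid |A|$, such that every $H$-tiling which covers all of $V(G)\setminus A$ and none of $A\setminus X$ extends to an $H$-factor of $G$.
\end{lemma}

\begin{proof}
List $hm$ distinct vertices $u_1,\dots,u_{hm}$ so that $X=\{u_h,u_{2h},\dots,u_{mh}\}$. Call an $h$-set of listed vertices \emph{short} if its indices differ by at most $h$. Each vertex is the first element of at most $h$ short sets, so there are at most $h^2m$ of them. Greedily choose an absorber $A_S$ for every short set $S$, disjoint from the list and from the earlier absorbers. This is possible because at most $hm+h^2\cdot h^2m\le 2h^4m$ vertices are ever used. Let $A$ consist of the list and the absorbers, so that $h\mid|A|$.

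Given a tiling as in the statement, delete from the list the vertices it covers, all of which are in $X$. The uncovered vertices are the surviving entries and the absorbers, so the number of survivors is a multiple of $h$. Cut the survivors into consecutive groups of $h$. At least $h-1$ survivors lie between any two deleted entries, so a group that skipped two deleted entries would have at least $h+1$ elements. Hence every group skips at most one entry and is short. Complete the tiling with an $H$-factor of $G[A_S\cup S]$ for each group $S$, and with an $H$-factor of $G[A_S]$ for every other short set $S$.
\end{proof}

We choose $X$ at random. Hoeffding's inequality \cite{Hoe} states that if $X$ is a uniformly random $m$-subset of an $n$-set with a fixed subset $Y$, then for every $\eta>0$ the probability that $|X\cap Y|\le(|Y|/n-\eta)m$ is at most $e^{-2\eta^2m}$. A union bound over the neighbourhoods in $G$ gives the following.

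\begin{fact}\label{fact:random}
If $m\le n$ and $ne^{-2\eta^2m}<1$, then every $n$-vertex graph $G$ has a set $X$ of $m$ vertices in which each vertex of $G$ has at least $(\delta(G)/n-\eta)m$ neighbours.
\end{fact}

\section{Proofs of main results}

We begin with Theorem \ref{thm:H}, where the almost perfect tiling can be found greedily. Apart from the use of Lemma \ref{lem:absorb}, the argument is that of \cite{NP}.

\begin{proof}[Proof of Theorem \ref{thm:H}]
Put $a=\alpha_H^*(G)$, and note that any $ha$ vertices contain a copy of $H$. We may assume $\eps<1$. Let $m=\lfloor\eps n/(4h^4)\rfloor$. Since $1\le a\le\eps'n$, taking $\eps'$ small enough ensures that $\eps m\ge 4h^2a$ and $ne^{-\eps^2m/2}<1$. By Fact \ref{fact:random} with $\eta=\eps/2$, there is an $m$-set $X$ in which every vertex has at least $2h^2a$ neighbours.

Let $S=\{v_1,\dots,v_h\}$ and $|W|\le 2h^4m$. Each $v_i$ has at least $\eps n/2\ge 2h^2a$ neighbours outside $W$. So we can greedily find $a$ copies of $H$ in the neighbourhood of each $v_i$, with all $ha$ copies disjoint from one another and from $S\cup W$. Mark one vertex in each copy. By the definition of $a$, there is a copy of $H$ on marked vertices $w_1,\dots,w_h$, where $w_i$ belongs to a copy $H_i$ chosen for $v_i$. Then $V(H_1)\cup\dots\cup V(H_h)$ is an absorber for $S$, because $v_i$ can replace $w_i$ in $H_i$. Thus Lemma \ref{lem:absorb} provides a set $A\supseteq X$.

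A maximal $H$-tiling of $G-A$ misses fewer than $ha$ vertices of $G-A$. For each such vertex $v$ in turn, find a copy of $H$ among the unused neighbours of $v$ in $X$ and replace one of its vertices by $v$. Fewer than $h^2a$ vertices of $X$ are used in total, so $v$ always has at least $ha$ unused neighbours in $X$. The resulting tiling extends to an $H$-factor by the choice of $A$.
\end{proof}

From now on $r>\ell\ge2$ are fixed, and we write
\[
  k=r-\ell+1,\qquad\text{so that}\qquad 2\le k\le r-1\quad\text{and}\quad (k-1)+\ell=r.
\]
Theorem \ref{thm:main} needs one more ingredient, which we prove in Section \ref{sec:cover}.

\begin{lemma}\label{lem:cover}
There is a positive integer $D=D(r)$ such that every $n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\ge(1-1/k)n$ has a $K_r$-tiling which leaves at most $D\alpha_\ell(G)$ vertices uncovered.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
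Let $\alpha=\alpha_\ell(G)$, $m=4r^4(D\alpha+\lceil\log n\rceil)$ and $C=16r^8D$. Then
\begin{equation}\label{eq:deg}
  \delta(G)\ge(1-1/k)n+2r^4m,
\end{equation}
and in particular $n>2r^4m$. We use the following observation, in which $Z,U\subseteq V(G)$ and $p\ge|Z|$ is an integer.
\begin{itemize}
\item[($*$)] If every set of at most $p$ vertices has more than $\alpha$ common neighbours in $U$, then $N(Z)\cap U$ contains a clique of size $p-|Z|+\ell$.
\end{itemize}
Indeed, enlarge $Z$ to a $p$-set by repeatedly adding a common neighbour from $U$, and then take a copy of $K_\ell$ among the common neighbours of this $p$-set in $U$.

Fact \ref{fact:random} with $\eta=1/(2r^2)$ gives an $m$-set $X$ in which every vertex has at most $m/k+m/(2r^2)$ non-neighbours. So every set $Z$ of at most $k-1$ vertices satisfies
\begin{equation}\label{eq:X}
  |N(Z)\cap X|\ge\frac mk-\frac{(k-1)m}{2r^2}\ge\frac m{2r}>rD\alpha+\alpha .
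\end{equation}

Next let $S=\{v_1,\dots,v_r\}$ and $|W|\le 2r^4m$. By \eqref{eq:deg}, any set of at most $k$ vertices has at least $2kr^4m\ge 4r^4m$ common neighbours. More than $\alpha$ of them remain after discarding $W$, $S$ and any $r^2$ further vertices. Apply ($*$) with $Z=\emptyset$ and $p=k-1$ to find a clique $\{w_1,\dots,w_r\}$. Then, for each $i$, apply ($*$) with $Z=\{v_i,w_i\}$ and $p=k$ to find a clique $F_i\subseteq N(\{v_i,w_i\})$ of size $r-1$. Each time we avoid $W$, $S$ and all earlier cliques. The union of these $r+1$ cliques is an absorber for $S$: it is tiled by the sets $F_i\cup\{w_i\}$, and its union with $S$ is tiled by $\{w_1,\dots,w_r\}$ and the sets $F_i\cup\{v_i\}$. Thus Lemma \ref{lem:absorb} provides a set $A\supseteq X$ with $|A|\le 2r^4m$ and $r\mid|A|$.

By \eqref{eq:deg} we have $\delta(G-A)\ge(1-1/k)n$, so Lemma \ref{lem:cover} gives a $K_r$-tiling of $G-A$ missing at most $D\alpha$ of its vertices. Cover each such vertex $v$ in turn by a copy of $K_r$ whose other vertices are unused vertices of $X$. At most $rD\alpha$ vertices of $X$ are used in total, so this is possible by \eqref{eq:X} and ($*$) with $Z=\{v\}$ and $p=k-1$. The resulting tiling extends to a $K_r$-factor by the choice of $A$.
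\end{proof}

\subsection{Proof of Lemma \ref{lem:cover}}\label{sec:cover}

\begin{proof}
Let $\alpha=\alpha_\ell(G)$, $M=2^rr^2$ and $D=rM(2M)^M$. Fix a largest $K_r$-tiling, call its members \emph{tiles}, and let $L$ be the set of uncovered vertices. Suppose for a contradiction that $|L|>D\alpha$. Split $L$ arbitrarily into $r$-sets. These sets and the tiles partition $V(G)$ into $n/r$ \emph{blocks}.

A \emph{state of order $t$} consists of $t$ \emph{opened} blocks, a set $U\subseteq L$ with $|U|\ge|L|/(2M)^t$, and the following pairwise disjoint cliques, all lying in $N(U)$ and in the union of the opened blocks:
\begin{enumerate}[(a)]
\item one \emph{finished} clique of size $k-1$ for each opened tile;
\item exactly $r^2$ \emph{spare} cliques, each of size between $0$ and $k-1$, whose total \emph{weight} is at least $t$. Here a clique $Q$ has weight $2^{|Q|}$.
\end{enumerate}
Taking $U=L$ and all spare cliques empty gives a state of order $0$. By (b), every state has order $t\le r^22^{k-1}<M$. Fix a state of maximum order $t$.

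\medskip\noindent
\emph{Case 1: some spare clique has size $k-1$.} Let $q<M$ be the number of opened tiles. Counting the finished cliques too, we have $q+1$ disjoint cliques of size $k-1$ in $N(U)$. As $|U|>rM\alpha\ge\ell q+\alpha$, we can greedily find $q+1$ disjoint copies of $K_\ell$ in $U$. Pairing them up gives $q+1$ disjoint copies of $K_r$ inside the union of $L$ and the $q$ opened tiles. This contradicts the maximality of the tiling.

\medskip\noindent
\emph{Case 2: all spare cliques have size at most $k-2$.} We construct a state of order $t+1$. By the pigeonhole principle, some $r$ spare cliques $Q_1,\dots,Q_r$ have the same size $j$. Each of them is $s=k-1-j\ge1$ vertices short of being finished. For $u\in U$ and a block $B$, let
\[
  f(u,B)=\sum_{i=1}^r\bigl|B\cap N(Q_i\cup\{u\})\bigr|\le r^2 .
\]
Every vertex has at most $n/k$ non-neighbours, so each $Q_i\cup\{u\}$ has at least $n-(j+1)n/k=sn/k$ common neighbours. Since $k\le r-1$, summing over all blocks gives
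\[
  \sum_B f(u,B)\ge\frac{rsn}{k}\ge(rs+1)\frac nr .
\]
The opened blocks contribute at most $r^2M\le n/(2r)$ to this sum, as $n>D\ge 2r^3M$. Hence, for some unopened block $B$, the average of $f(u,B)$ over $u\in U$ is at least $rs+1/2$. Because $f\le r^2$, at least $|U|/(2r^2)$ vertices $u\in U$ satisfy $f(u,B)>rs$. Among them there is a set $U'$ of at least $|U|/(2^{r+1}r^2)=|U|/(2M)$ vertices which all have the same neighbourhood in $B$.

The sets $P_i=B\cap N(Q_i\cup U')$ therefore satisfy $|P_1|+\dots+|P_r|>rs$. So one of them, say $P_1$, has at least $s+1$ vertices. As $|P_1|\le r\le rs$, another one, say $P_2$, contains a vertex $v$. Now open $B$, replace $U$ by $U'$, and add $v$ to $Q_2$. This raises the total weight by $2^j$. If $B$ is not a tile, we already have a state of order $t+1$.

If $B$ is a tile, we also need a new finished clique. Since $B$ is a clique, adding $s$ vertices of $P_1\setminus\{v\}$ to $Q_1$ produces one. We put an empty clique in the place of $Q_1$ among the spare cliques, which lowers the total weight by $2^j-1$. Overall the weight has risen by $1$, so again we have a state of order $t+1$. This contradicts the choice of $t$.
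\end{proof}

\section{Concluding remarks}

We have not tried to optimise $C(r)$, which comes out doubly exponential in $r$. The term $\log n$ in Theorem \ref{thm:main} is used only to choose the set $X$.

The size of the absorbers enters Lemma \ref{lem:absorb} only through counting and divisibility. For absorbers with $ht$ vertices, the same proof works with $2h^3tm$ in place of $2h^4m$. The lemma may therefore be useful in other tiling problems where every $h$-set has linearly many disjoint absorbers.

Our argument does not lower the coefficient $\frac{r-\ell}{r-\ell+1}$, and so does not recover the sharper thresholds of \cite{CHKWY,CHY,KS}. Each copy of $K_r$ that we create invokes the bound on $\alpha_\ell(G)$ only once, whereas those results require more. It would be interesting to know whether they too can be proved without the Regularity Lemma.

\end{document}
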